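\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pe}{\mathsf{P}_{\mathrm{e}}}
\newcommand{\PeV}{\mathsf{P}_{\mathrm{e},V}}
\newcommand{\Eex}{E_{\mathrm{ex}}}
\newcommand{\Rcrit}{R_{\mathrm{crit}}}
\newcommand{\dGV}{\delta_{\mathrm{GV}}}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Dalai--Polyanskiy Lower Bounds\\
on the Reliability Function of Typewriter Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the lower bounds with which Dalai and Polyanskiy
showed that the reliability function of a typewriter channel can exceed
Gallager's multiletter expurgated exponent. When the number of inputs is even,
reduction modulo $2$ turns the channel into a binary symmetric channel, and a
receiver that decodes the latter learns the entire noise sequence. Their bound
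for even alphabets follows at once. Their bound for five inputs follows in the
same way from the map $(x_1,x_2)\mapsto x_1+2x_2$. No linear codes or distance
spectra are needed. The reduction holds for every code at every blocklength. It
also shows that, for small cross-over probability, the conjecture of Shannon,
Gallager and Berlekamp on the tightness of the expurgated exponent fails for
every alphabet size $q\geq4$.
\end{abstract}

\section{Introduction}

Fix $q\geq4$ and $0<\epsilon\leq1/2$. The typewriter channel $W$ is the
memoryless channel on $\Z_q$ given by
\begin{equation}
Y=X+Z \pmod q,\qquad \Pr[Z=0]=1-\epsilon,\quad \Pr[Z=1]=\epsilon ,
\end{equation}
with $Z$ independent of $X$. Write $\Pe(M,n)$ for the least maximal probability
of error with which one of $M$ messages can be sent in $n$ uses of $W$. We are
interested in lower bounds on the reliability function
\begin{equation*}
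E(R)=\limsup_{n\to\infty}\,-\frac1n\log\Pe(\lceil2^{nR}\rceil,n).
\end{equation*}
Such bounds apply a fortiori to the average probability of error. For another
channel $V$ we write $\PeV$ and $E_V$. Logarithms are binary, and throughout
\begin{equation*}
\alpha=\sqrt{\epsilon(1-\epsilon)},\qquad
h_m(\delta)=\delta\log(m-1)-\delta\log\delta-(1-\delta)\log(1-\delta).
\end{equation*}

The rates of interest lie between the zero-error capacity $C_0$ and the capacity
$\log q-h_2(\epsilon)$. One has $C_0=\log(q/2)$ for even $q$
\cite{shannon} and $C_0=\log\sqrt5$ for $q=5$ \cite{shannon,lovasz}. In these two
cases Dalai and Polyanskiy \cite[Ths.~2 and~3]{DP}, extending their work
\cite{DP16} on $q=5$ and $\epsilon=1/2$, proved lower bounds on $E(R)$ that beat
Gallager's expurgated bound \cite{gallager} even when the latter is optimized
over blocks of arbitrary length. They take a union of cosets of a zero-error
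code, indexed by a linear code. They express its distance spectrum through the
Hamming spectrum of the indexing code, invoke the existence of linear codes with
the Gilbert--Varshamov spectrum, and locate the dominant term of the union
bound. For even $q$ the outcome is a translate of the expurgated exponent of the
binary symmetric channel (BSC), a coincidence on which they remark.

The purpose of this paper is to replace that calculation by a decoding rule. For
even $q$, take any code for the BSC and allow every $\bm x\in\Z_q^n$ whose parity
vector is a codeword. This multiplies the size of the code by $(q/2)^n$. The
parity vector of the output is the output of a BSC with noise $\bm z$. Decoding
it reveals $\bm z$, and then $\bm x=\bm y-\bm z$. Thus the larger code is at
least as reliable on $W$ as the original one is on the BSC.

The codes are those of \cite{DP}, without the requirement of linearity. Lifting
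a code through a quotient map is Construction~A of Leech and Sloane \cite{LS}.
Decoding the coset first is the multistage decoding of Imai and Hirakawa
\cite{IH}, and the channel seen modulo a sublattice is central to the work of
Forney, Trott and Chung \cite{FTC}. What we add is the observation that for $W$
the second stage cannot fail, so that the bounds of \cite{DP} are instances of
the ordinary single-letter expurgated bound, applied to the quotient channel. We
have not found this observation in the literature.

Section~\ref{sec:classical} collects the known facts about expurgation that we
use, with proofs. Section~\ref{sec:lower} gives the reduction and deduces both
bounds of Dalai and Polyanskiy. Section~\ref{sec:compare} shows that they are
strictly above the multiletter expurgated bound and extends this conclusion, for
small $\epsilon$, to odd $q\geq7$. The converse bounds of \cite[Sec.~IV]{DP} are
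independent results and are not treated here.

\section{Classical bounds}\label{sec:classical}

\subsection{Background on expurgation}

Let $V$ be a memoryless additive channel on an abelian group $A$ of order $m$,
with noise distribution $p$, and let
\begin{equation}\label{eq:b}
b(v)=\sum_{u\in A}\sqrt{p(u)\,p(u+v)},\qquad v\in A .
\end{equation}
Gallager's single-letter bound \cite{gallager} says that for all $r\geq0$ and
$\rho\geq1$
\begin{equation}\label{eq:gallager}
E_V(r)\geq\Lambda(\rho,r):=\rho\Big[\log m-r-\log\sum_{v\in A}b(v)^{1/\rho}\Big].
\end{equation}
We recall his argument. Draw $\bm u_1,\dots,\bm u_{2M}$ independently and
uniformly from $A^n$. Under maximum likelihood decoding, with ties counted as
errors, the union and Bhattacharyya bounds show that the $i$-th word has
probability of error at most
$S_i=\sum_{j\neq i}\prod_{\ell=1}^n b(u_{i,\ell}-u_{j,\ell})$. Since
$t\mapsto t^{1/\rho}$ is subadditive, $S_i^{1/\rho}$ has mean at most
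$2M\gamma^n$, where $\gamma=m^{-1}\sum_v b(v)^{1/\rho}$. For some draw,
therefore, at least $M$ indices satisfy $S_i^{1/\rho}\leq4M\gamma^n$. Keeping
$M$ such words gives $\PeV(M,n)\leq(4M\gamma^n)^\rho$, which implies
\eqref{eq:gallager}.

The bound has a familiar closed form if $V$ is \emph{equidistant}, meaning that
$b(v)=\beta\in(0,1]$ for all $v\neq0$. For $0\leq r\leq\log m$ let
$\dGV(r;m)$ be the solution in $[0,1-1/m]$ of $h_m(\delta)=\log m-r$, and put
\begin{equation*}
\delta_\rho=\frac{(m-1)\beta^{1/\rho}}{1+(m-1)\beta^{1/\rho}},\qquad
r^*=\log m-h_m(\delta_1).
\end{equation*}
Then
\begin{equation}\label{eq:equi}
E_V(r)\geq
\begin{cases}
-\dGV(r;m)\log\beta, & 0\leq r\leq r^*,\\[1mm]
\log\dfrac{m}{1+(m-1)\beta}-r, & r\geq r^*.
\end{cases}
\end{equation}
The second line is $\Lambda(1,r)$, and the case $r=0$ is trivial because there is
only one message. If $0<r\leq r^*$, set $\delta=\dGV(r;m)$. The binary divergence
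$D(\delta\|\delta_\rho)$ equals
$\log(1+(m-1)\beta^{1/\rho})-(\delta/\rho)\log\beta-h_m(\delta)$, so
\begin{equation*}
\Lambda(\rho,r)=-\delta\log\beta-\rho\,D(\delta\|\delta_\rho).
\end{equation*}
Here $\beta<1$, and as $\rho$ runs over $[1,\infty)$, $\delta_\rho$ runs over
$[\delta_1,1-1/m)$, which contains $\delta$. Hence the first line of
\eqref{eq:equi} is exactly $\max_{\rho\geq1}\Lambda(\rho,r)$.

The BSC with cross-over probability $\epsilon$ is equidistant with $m=2$ and
$\beta=2\alpha$. In that case the right side of \eqref{eq:equi} is denoted by
$\Eex^{\mathrm{BSC}}(r)$.

\subsection{The multiletter bound for the typewriter channel}

This subsection is needed only for the comparison in Section~\ref{sec:compare}.
For $W$ the function \eqref{eq:b} is given by $g(0)=1$, $g(\pm1)=\alpha$, and
$g=0$ elsewhere. The multiletter expurgated exponent is
\begin{equation*}
\Eex^\infty(R)=\sup_{n\geq1}\,\sup_{\rho\geq1}\,\max_P
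\Big[-\frac\rho n\log Q_n(\rho,P)-\rho R\Big],\qquad
Q_n(\rho,P)=\sum_{\bm x,\bm x'}P(\bm x)P(\bm x')\prod_{i=1}^n g(x_i-x_i')^{1/\rho},
\end{equation*}
where $P$ ranges over the distributions on $\Z_q^n$.

\begin{remark}[The conjecture]
Shannon, Gallager and Berlekamp \cite{SGB} conjectured that the multiletter
expurgated exponent is the reliability function at all rates below the critical
rate. For $W$ this rate is $\Rcrit=\log q-h_2(\epsilon_1)$, where
$\epsilon_1=\sqrt\epsilon/(\sqrt\epsilon+\sqrt{1-\epsilon})$. The first
counterexample, found by Katsman, Tsfasman and Vl\u{a}du\c{t} \cite{KTV}, rests on
algebraic-geometric codes over alphabets of size at least $49$. The elementary
ones are those of \cite{DP16,DP}.
\end{remark}

Let $\tau=1/2$ for even $q$ and $\tau=1/(2\cos(\pi/q))$ for odd $q$. Put
$\theta=q/(1+2\tau)$, the Lov\'asz number of the $q$-cycle, and
$\bar\rho=\log\alpha/\log\tau$. Since $\alpha\leq1/2\leq\tau<1$, we have
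$\bar\rho\geq1$. The following is contained in \cite[Th.~1]{DP}. The proof is the
one given there, based on Jelinek's criterion \cite{jelinek}, written in Fourier
form.

\begin{theorem}\label{th:ex}
For $R>\log\theta$,
\begin{equation*}
\Eex^\infty(R)=\max_{1\leq\rho\leq\bar\rho}U(\rho),\qquad
U(\rho)=\rho\big[\log q-R-\log(1+2\alpha^{1/\rho})\big].
\end{equation*}
\end{theorem}

\begin{IEEEproof}
Let $t=\min(\alpha^{1/\rho},\tau)$ and
$\hat P(\bm\omega)=\sum_{\bm x}P(\bm x)e^{2\pi\mathrm{i}\,\bm\omega\cdot\bm x/q}$.
Replacing $\alpha^{1/\rho}$ by $t$ cannot increase $Q_n$, so Parseval's identity
gives
\begin{equation*}
Q_n(\rho,P)\geq q^{-n}\sum_{\bm\omega\in\Z_q^n}|\hat P(\bm\omega)|^2
\prod_{i=1}^n\Big(1+2t\cos\frac{2\pi\omega_i}q\Big)
\geq\Big(\frac{1+2t}q\Big)^n .
\end{equation*}
In the last step we kept only $\bm\omega=\bm0$, since $t\leq\tau$ makes every
factor nonnegative. For $\rho\leq\bar\rho$ the bracket in the definition of
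$\Eex^\infty$ is thus at most $U(\rho)$, with equality for uniform $P$. For
$\rho>\bar\rho$ it is at most $\rho(\log\theta-R)<U(\bar\rho)$.
\end{IEEEproof}

\section{Lower (achievability) bounds on $E(R)$}\label{sec:lower}

Both bounds come from passing to a quotient in which the noise can still be
read off.

\begin{theorem}\label{th:red}
Let $\varphi:\Z_q^k\to A$ be a surjective homomorphism that is one-to-one on
$\{0,1\}^k$, and let $K=q^k/|A|$. Let $V$ be the additive channel on $A$ with
noise $\varphi(Z_1,\dots,Z_k)$, the $Z_i$ being independent copies of $Z$. Then
for all $M$ and $n$
\begin{equation}\label{eq:finite}
\Pe(K^nM,kn)\leq\PeV(M,n).
\end{equation}
Consequently $E(R)\geq\frac1kE_V(kR-\log K)$ whenever $kR\geq\log K$.
\end{theorem}

\begin{IEEEproof}
Apply $\varphi$ to sequences of length $kn$ block by block. Given a code for $V$
with codewords $\bm u_1,\dots,\bm u_M$, take as messages the $K^nM$ pairs
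$(j,\bm x)$ with $\varphi(\bm x)=\bm u_j$, and send $\bm x$. From
$\bm y=\bm x+\bm z$ the receiver computes
\begin{equation*}
\varphi(\bm y)=\bm u_j+\varphi(\bm z),
\end{equation*}
which is the output of $V$ on input $\bm u_j$, and runs the decoder for $V$. If
that decoder finds $j$, the receiver knows $\varphi(\bm z)$, hence $\bm z$, hence
$\bm x=\bm y-\bm z$. This proves \eqref{eq:finite}. For the last assertion take
$M=\lceil2^{n(kR-\log K)}\rceil$, so that $K^nM\geq\lceil2^{knR}\rceil$.
\end{IEEEproof}

The next statement contains \cite[Th.~2]{DP}.

\begin{theorem}\label{th:even}
If $q$ is even and $R>\log(q/2)$, then
\begin{equation*}
E(R)\geq E_{\mathrm{BSC}}\big(R-\log(q/2)\big)
\geq\Eex^{\mathrm{BSC}}\big(R-\log(q/2)\big).
\end{equation*}
\end{theorem}

\begin{IEEEproof}
Apply Theorem~\ref{th:red} with $k=1$ and
\begin{equation}\label{eq:phi1}
\varphi(x)=x\bmod2 .
\end{equation}
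Then $K=q/2$ and $V$ is the BSC. The second inequality is \eqref{eq:equi}.
\end{IEEEproof}

For odd $q$ there is no parity map. Instead we take $k=2$, $A=\Z_q$ and
\begin{equation}\label{eq:phi2}
\varphi(x_1,x_2)=x_1+2x_2 .
\end{equation}
This sends $\{0,1\}^2$ to the distinct residues $0,1,2,3$, so
Theorem~\ref{th:red} applies with $K=q$. For $q=5$ it gives
\cite[Th.~3]{DP}.\footnote{A logarithm is misplaced in the range of rates
displayed in the arXiv statement of that theorem. The range given here is the one
obtained in its proof.}

\begin{theorem}\label{th:five}
If $q=5$ and
$\log\sqrt5\leq R\leq\log5-\frac12h_5\big(1-(1+2\alpha)^{-2}\big)$, then
\begin{equation*}
E(R)\geq-\frac12\,\dGV(2R-\log5;5)\,\log\big(\alpha(1+\alpha)\big).
\end{equation*}
\end{theorem}

\begin{IEEEproof}
With the map \eqref{eq:phi2}, the square roots of the probabilities of the noise
values $0,1,2,3,4$ are $1-\epsilon,\ \alpha,\ \alpha,\ \epsilon,\ 0$. Therefore
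\begin{equation*}
b(\pm1)=(1-\epsilon)\alpha+\alpha^2+\alpha\epsilon,\qquad
b(\pm2)=(1-\epsilon)\alpha+\alpha\epsilon+\epsilon(1-\epsilon).
\end{equation*}
Both equal $\beta=\alpha(1+\alpha)$, so $V$ is equidistant, and
$\delta_1=1-(1+2\alpha)^{-2}$ because $1+4\beta=(1+2\alpha)^2$. The hypothesis on
$R$ says that $r=2R-\log5$ lies in $[0,r^*]$. Now combine
$E(R)\geq\frac12E_V(r)$ with \eqref{eq:equi}.
\end{IEEEproof}

\begin{remark}[Why the BSC appears]
The kernel of \eqref{eq:phi1} is the zero-error code $\{0,2,\dots,q-2\}$, and for
$q=5$ the kernel of \eqref{eq:phi2} is Shannon's code $\{(j,2j):j\in\Z_5\}$. These
are the codes whose cosets are used in \cite{DP}. The exponent of the BSC turns
up in their calculation because the channel from the coset of the input to the
coset of the output is a BSC. Moreover, by \eqref{eq:finite}, any achievability
result for the BSC, asymptotic or not, carries over to $W$ for even $q$.
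\end{remark}

\section{Comparison with the expurgated bound}\label{sec:compare}

Let $\varphi$ be \eqref{eq:phi1} for even $q$ and \eqref{eq:phi2} for odd $q$, and
let $b$ be the function \eqref{eq:b} of the resulting channel $V$. In both cases
$K\leq\theta^k$; for odd $q$ this follows from $1+2\tau\leq\sqrt5\leq\sqrt q$. So
for $R>\log\theta$ and $\rho\geq1$, Theorem~\ref{th:red} and \eqref{eq:gallager}
give
\begin{equation*}
E(R)\geq L(\rho):=\rho\Big[\log q-R-\frac1k\log\sum_{v\in A}b(v)^{1/\rho}\Big].
\end{equation*}
Let $\bar b=b/\sum_vb(v)$, let $H(\bar b)$ be its entropy, and put
\begin{equation*}
R_+=\log q-\frac1kH(\bar b).
\end{equation*}
If $q$ is even or $q=5$, then $H(\bar b)=h_m(\delta_1)$. Hence in these cases, for
$\log\theta<R<R_+$, we have $0<kR-\log K<r^*$, and $\sup_{\rho\geq1}L(\rho)$ is
precisely the explicit bound of Theorem~\ref{th:even} or Theorem~\ref{th:five}.

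\begin{theorem}\label{th:strict}
For $\log\theta<R<R_+$,
\begin{equation*}
E(R)\geq\sup_{\rho\geq1}L(\rho)>\Eex^\infty(R).
\end{equation*}
This interval of rates lies below $\Rcrit$. It is nonempty if $q$ is even and
$\epsilon<1/2$, if $q=5$, and if $q\geq7$ is odd and $\epsilon\leq1/50$.
\end{theorem}

\begin{IEEEproof}
Let $\pi$ be the distribution of $(Z_1,\dots,Z_k)$. Since $\varphi$ is one-to-one
on its support,
\begin{equation}\label{eq:fibre}
b(v)=\sum_{\bm z,\bm z':\ \varphi(\bm z-\bm z')=v}\sqrt{\pi(\bm z)\pi(\bm z')}
=\sum_{\bm w:\ \varphi(\bm w)=v}\ \prod_{i=1}^kg(w_i).
\end{equation}
For $v=1$ the last sum has at least two positive terms: $w=\pm1$ for
\eqref{eq:phi1}, and $\bm w=(1,0),(-1,1)$ for \eqref{eq:phi2}. Strict
subadditivity of $t\mapsto t^{1/\rho}$ therefore yields
\begin{equation*}
\sum_vb(v)^{1/\rho}<\sum_{\bm w}\prod_{i=1}^kg(w_i)^{1/\rho}
=(1+2\alpha^{1/\rho})^k\qquad(\rho>1),
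\end{equation*}
with equality at $\rho=1$. That is, $L(1)=U(1)$ and $L(\rho)>U(\rho)$ for
$\rho>1$. Let $\rho_0$ attain the maximum in Theorem~\ref{th:ex}. If $\rho_0>1$,
then $L(\rho_0)>U(\rho_0)$. If $\rho_0=1$, then $L(\rho)>L(1)=U(\rho_0)$ for
$\rho$ slightly above $1$, because $L'(1)=R_+-R>0$. This proves the strict
inequality.

It remains to locate $R_+$. By \eqref{eq:fibre}, $\bar b$ is the distribution of
$\varphi(\bm T-\bm T')$, where all $2k$ entries of $\bm T$ and $\bm T'$ are
independent Bernoulli($\epsilon_1$) variables. Conditioning on $\bm T'$ gives
$H(\bar b)\geq kh_2(\epsilon_1)$, so $R_+\leq\Rcrit$. If $q$ is even and
$\epsilon<1/2$, or if $q=5$, then $\beta<1$. Thus $\bar b$ is not uniform, and
$R_+>\frac1k\log K=\log\theta$. Finally, if $\epsilon\leq1/50$, then $\alpha<1/7$
and
\begin{equation*}
\frac1kH(\bar b)\leq H(T_1-T_1')=h_3\Big(\frac{2\alpha}{1+2\alpha}\Big)
<h_3(2/9)<0.99 ,
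\end{equation*}
so $R_+>\log(q/2)\geq\log\theta$.
\end{IEEEproof}

\begin{remark}
The cases of even $q$ and $q=5$ are the counterexamples of \cite{DP}. The
exclusion of $\epsilon=1/2$ for even $q$ is necessary, since the capacity then
equals $C_0$. The case of odd $q\geq7$ is not covered in \cite{DP}, where the lack
of good zero-error codes is pointed out as an obstacle. The proof shows that, for
small $\epsilon$, the kernel of \eqref{eq:phi2} suffices, although its rate is
only $\log\sqrt q$. The whole gain comes from adding the Bhattacharyya
coefficients over a coset before raising them to the power $1/\rho$.
\end{remark}

\end{document}
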